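\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Exceptional Periods]{The Number of Exceptional Periods\\
  in Erd\H{o}s's Problem on $\sum f(n)/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  An integer $q>1$ is an \emph{exceptional period} if
  $\sum_{n\ge1} f(n)/n=0$ for some $q$-periodic function $f$ that is
  $0$ on the multiples of $q$ and $\pm1$ elsewhere. Erd\H{o}s
  conjectured that there are none. Chatterjee and Murty took up the
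  problem of estimating the number $E(x)$ of exceptional periods up to
  $x$, and proved $E(x)\le(0.045+o(1))x$.

  We determine its order of magnitude:
  \[ E(x)\;\asymp\;\frac{\sqrt x}{(\log x)^{\lambda}},
     \qquad \lambda=0.4191\ldots, \]
  where $\lambda$ is a constant from a sieve problem of Weingartner.
  The result comes from a necessary condition and a nearly matching
  sufficient condition on the growth of the prime factors of $q$. Both
  rest on a triangular form, with M\"obius sums on the diagonal, over
  the ideal lattice of $\Z_q$.

  \bigskip

  \noindent {\sc Key Words:} periodic Dirichlet series, Okada's
  criterion, M\"obius function, subset sums, dense divisors.

  \medskip

  \noindent $2020$ Mathematics Subject Classification: Primary 11M06;
  Secondary 11M20, 11N25.
\end{abstract}

\maketitle

\section{Introduction}

Let $q>1$ be an integer. An \emph{Erd\H{o}s function} modulo $q$ is a
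$q$-periodic function $f$ with $f(n)=0$ for $q\mid n$ and $f(n)=\pm1$
otherwise. We call $q$ \emph{exceptional} if $\sum_{n\ge1}f(n)/n$
converges to $0$ for some Erd\H{o}s function modulo $q$, and we write
$E(x)$ for the number of exceptional $q\le x$.

Livingston~\cite{liv} recorded in 1965 the conjecture of Erd\H{o}s that
no period is exceptional. An even $q$ is not exceptional, since the
series then diverges. Baker, Birch, and Wirsing~\cite{bbw} proved the
conjecture for prime $q$ by means of linear forms in logarithms.
Okada~\cite{okada} reduced the vanishing of the series to a system of
rational linear equations, and deduced the conjecture when
$2\varphi(q)+1>q$. Murty and Saradha~\cite{ms} proved it for
$q\equiv3\pmod 4$, and Bharadwaj~\cite{bha} found further families.

Chatterjee and Murty~\cite{cm} approached the problem by counting. They
showed that at most $18\%$ of the integers $q\equiv1\pmod4$ are
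exceptional, and they observed that their criterion cannot give
$E(x)=o(x)$. Pathak~\cite{pathak} proved that the series is nonzero for
almost all Erd\H{o}s functions. That result counts functions, and does
not bound the number of periods. \medskip

The purpose of this paper is to solve the counting problem up to a
constant factor. We prove that
\[ E(x)\;\asymp\;\sqrt x\,(\log x)^{-\lambda},\qquad
   \lambda=0.4191\ldots\,. \]
Two preliminary facts, both proved below, are that exceptional periods
are squares and that one of them exists. Our main task is to find out
which squares occur. The answer is a threshold. Roughly speaking, each
prime factor of $q$ may be as large as the part of $q$ composed of
smaller primes, and no larger. Integers with such a growth condition
were counted by Weingartner~\cite{wei}, and this is the source of
$\lambda$.

The method has a parallel in the work of Greferath, Honold, Mc~Fadden,
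Wood, and Zumbr\"agel \cite{ghmwz} on the MacWilliams Extension
Theorem. They attach a matrix to a bi-invariant weight on a finite
principal ideal ring. A unimodular change of basis makes it triangular
with respect to the ideal lattice, with M\"obius sums on the diagonal,
and integer vectors in its kernel give counterexamples. Erd\H{o}s's
problem asks for a sign vector in the kernel of Okada's matrix over the
ring $\Z_q$. Since $f$ need not be invariant under units, the theorem
of \cite{ghmwz} does not apply, but there is a similar triangular form with
blocks on the diagonal. Because the reduction takes place over $\Z$,
it bounds from below the image of any vector with odd entries. In the
other direction, we build kernel vectors by making the diagonal
M\"obius sums cancel.

Some ideas are borrowed from other work. The integral reduction is
similar to Kubert's treatment of the universal
distribution~\cite{kubert}, and the algebraic-valued functions with
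vanishing series are described in~\cite{cmp}. Our subset sum arguments
follow the pattern of Stewart's work on sums of distinct
divisors~\cite{stewart} and Thompson's on $\varphi$-practical
numbers~\cite{thompson}. \medskip

Section~\ref{sec:prelims} states the theorems of Okada and Weingartner
and derives a uniform upper bound from the latter.
Section~\ref{sec:triangular} contains the triangular form and the
necessary condition (Theorem~\ref{thm:nec}). In Section~\ref{sec:count}
we state the sufficient condition (Theorem~\ref{thm:suff}) and deduce
the Main Result (Theorem~\ref{thm:main}). The construction behind
Theorem~\ref{thm:suff} occupies Section~\ref{sec:proof}.

\section{Notation and Background}\label{sec:prelims}

The letters $p$ and $\ell$ denote primes. We write $\M(N)$ for the set
of positive integers all of whose prime factors divide $N$, and
$m_{<p}$ for the largest divisor of $m$ composed of primes less than
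$p$. The functions $\varphi$, $\mu$, $\tau$ are those of Euler and
M\"obius and the number of divisors. The maximum norm is $\norm\cdot$.
A function on $\Z$ is taken to be zero at non-integers.

\subsection*{Periodic Dirichlet Series}

For periodic $f$, the series $L(s,f)=\sum_{n\ge1}f(n)n^{-s}$ continues
meromorphically. It has at most a simple pole at $s=1$, whose residue
is the mean value of $f$. The series $\sum f(n)/n$ converges exactly
when this mean is zero, and its sum is then $L(1,f)$. We use one half
of Okada's criterion, in the form due to Saradha and
Tijdeman~\cite{st}; see also \cite[Proposition~2.1]{cm}.

\begin{theorem}[Okada]\label{thm:okada}
  Let $f$ be a rational-valued function of period $q$ with mean zero
  and $L(1,f)=0$. Then $\sum_{d\in\M(q)}f(ad)/d=0$ for every $a$
  coprime to $q$.
\end{theorem}

\subsection*{Integers with Slowly Growing Prime Factors}

For $K\ge2$ put
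\[ \B_K:=\{\,m\ge1 : p\le K\,m_{<p}^2 \text{ for every prime } p\mid m\,\}, \]
and let $B_K(x)$ count its elements up to $x$. The following is the
case $\theta(n)=Kn^2$ of \cite[Theorem~3]{wei}.

\begin{theorem}[Weingartner]\label{thm:wei}
  For fixed $K\ge2$ there is $c_K>0$ with
  $B_K(x)\sim c_K\,x/(\log x)^{\lambda}$. Here $\lambda=0.4191\ldots$,
  and $s=-\lambda$ is the unique solution in $[-1,0)$ of
  \[ s+\frac{e^{-\gamma}}{2\cdot3^{s}}
     +s\int_1^\infty\frac{\omega(t)-e^{-\gamma}}{(2t+1)^{s+1}}\,dt=0, \]
  where $\omega$ is Buchstab's function and $\gamma$ is Euler's
  constant.
\end{theorem}

Put $F(x):=x/(\log2x)^\lambda$, so that $B_2(x)\asymp F(x)$ for
$x\ge1$. We need an upper bound that is uniform in $K$.

\begin{lemma}\label{lem:uniform}
  Uniformly for $K\ge2$, $d\ge1$, and $x\ge1$,
  \[ \#\{\,m\in\B_K: m\le x,\ d\mid m\,\}\;\ll\;
     \frac{(\log 2Kd)^{11}}{d}\,F(x). \]
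\end{lemma}

\begin{proof}
  Fix $X$, and let $H$ be the supremum of
  $B_K(x)/((\log2K)^{10}F(x))$ over $K\ge2$ and $1\le x\le X$. It is
  finite because $B_K(x)\le x$. If $m\in\B_K$ and $d\mid m$, then
  $m/d\in\B_{Kd^2}$. Also $F(x/d)\ll F(x)(\log2d)/d$ for $d\le x$.
  Hence, for $x\le X$,
  \begin{equation}\label{eq:H}
    \#\{\,m\in\B_K: m\le x,\ d\mid m\,\}\;\ll\;
    H\,\frac{(\log 2Kd)^{11}}{d}\,F(x).
  \end{equation}
  It suffices to bound $H$ independently of $X$. Let $K$ be large and
  $h=\lceil10\log\log K\rceil$. We split the $m\in\B_K$ with $m\le x$
  according to their number of prime factors $\le K$, counted with
  multiplicity.

  If this number is at least $h$, then $m$ is divisible by a product
  $d$ of $h$ primes $\le K$. These products satisfy
  \[ \sum\frac1d\;\le\;\Big(\frac23\Big)^h\prod_{p\le K}
     \Big(1-\frac3{2p}\Big)^{-1}\;\ll\;(\log K)^{-2}. \]
  By \eqref{eq:H} there are $O(Hh^{11}(\log K)^9F(x))$ such $m$. This
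  is at most $\frac12H(\log2K)^{10}F(x)$ once $K$ exceeds an absolute
  constant.

  For the remaining $m$, let $D$ be the set of $n\in\B_2$ with
  $K/2<n\le K$ and $\tau(n)\le(\log K)^2$. The last condition excludes
  $O(K/\log K)$ integers, so $|D|\gg K/(\log K)^\lambda$ by
  Theorem~\ref{thm:wei}. We claim that $nm\in\B_2$ for $n\in D$. Let
  $p\mid nm$. If $n$ has a prime factor $\ge p$ and $\ell$ is the least
  one, then $p\le\ell\le2n_{<p}^2$. Otherwise $p\mid m$ and
  $p\le Km_{<p}^2\le(nm)_{<p}^2$. This proves the claim.

  Each product $nm$ arises in at most $2^h(\log K)^2$ ways, because
  this bounds the number of its divisors composed of primes $\le K$.
  The number of remaining $m$ is therefore at most
  \[ 2^h(\log K)^2B_2(Kx)/|D|\;\ll\;(\log K)^{10}F(x). \]
  Bounded values of $K$ are covered by Theorem~\ref{thm:wei}. We obtain
  $H\le\frac12H+O(1)$, as required.
\end{proof}

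\section{A Triangular Form and a Necessary Condition}
\label{sec:triangular}

In this section $q=NM$ is odd and $\gcd(N,M)=1$. Let $X$ be the set of
residues in $\Z_q$ that are coprime to $M$. We regard a function on $X$
as a $q$-periodic function that vanishes outside $X$, and define
\[ (A_Nf)(a):=\sum_{d\in\M(N)}\frac{f(ad)}d,\qquad a\in\Z_q^\times. \]
For $M=1$ this is the operator in Okada's criterion.

\subsection*{The Diagonal Blocks}

For $e\mid N$, let $X_e$ be the set of generators of the ideal
$(N/e)\Z_q$. These sets partition $X$. The restriction of $f$ to $X_e$
is described by the function $f_e(u):=f(uN/e)$ on $\Z_{eM}^\times$.
Write $(\sigma_tg)(u)=g(tu)$. Grouping the terms of $A_Nf$ by
$\gcd(d,N)=N/e$ gives
\begin{equation}\label{eq:blocks}
  (A_Nf)(a)=\sum_{e\mid N}\frac eN\,(T_e^{-1}f_e)(a\bmod eM),
\end{equation}
where $T_e$ is the M\"obius sum
\[ T_e:=\sum_{\substack{d\mid N\\ \gcd(d,e)=1}}\frac{\mu(d)}d\,\sigma_d
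   \;=\prod_{\ell\mid N,\ \ell\nmid e}\Big(1-\frac{\sigma_\ell}\ell\Big), \]
acting on functions on $\Z_{eM}^\times$. Its inverse is a product of
geometric series, and
\begin{equation}\label{eq:norm}
  \norm{T_eg}\le\frac N{\varphi(N)}\,\norm g .
\end{equation}

Let $\ell\mid N$, and let $g$ be an integer-valued function of period
$q/\ell$ supported on $X$. Put
\[ (R_\ell g)(n):=g(n)-\ell\,g(n/\ell). \]
Replacing $d$ by $\ell d$ in the second term shows that
$A_NR_\ell g=0$. Let $\Lambda$ be the additive group generated by all
these functions $R_\ell g$.

\begin{prop}\label{prop:gap}
  Let $f:X\to\Z$.
  \begin{enumerate}[(i)]
  \item If $f\notin\Lambda$, then $\norm{A_Nf}\ge\varphi(N)/N^2$.
  \item If every value of $f$ on $X$ is odd, then
    $\norm{A_Nf}\ge\varphi(N)/N^2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The \emph{level} of a nonzero $f$ is the largest integer $e\mid N$
  with $f_e\ne0$. For $\ell\mid e$ let $H_\ell$ be the kernel of
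  $\Z_{eM}^\times\to\Z_{eM/\ell}^\times$. The product of these
  subgroups is direct. Call $f$ \emph{reduced} if $\Delta f_e\ne0$ for
  some operator
  \[ \Delta=\prod_{\ell\mid e}(\sigma_{h_\ell}-1),\qquad h_\ell\in H_\ell. \]
  Every function of level $1$ is reduced, since $\Delta$ is then the
  identity.

  Suppose that $f\ne0$ is not reduced. Choose a representative $u$ of
  each coset of $\prod H_\ell$. The equation $\Delta f_e(u)=0$
  expresses $f_e(u\prod h_\ell)$ as a signed sum of terms, each
  independent of at least one $h_\ell$. Thus
  $f_e=\sum_{\ell\mid e}\bar g_\ell$, where $\bar g_\ell$ is induced by
  an integer-valued function on $\Z_{eM/\ell}^\times$. Define
  $g_\ell(uN/e)=\bar g_\ell(u)$ for $u$ coprime to $eM/\ell$, and
  $g_\ell=0$ elsewhere. Then $g_\ell$ has period $q/\ell$, the function
  $R_\ell g_\ell$ is supported on $X_e\cup X_{e/\ell}$, and
  $(R_\ell g_\ell)_e=\bar g_\ell$. So $f-\sum R_\ell g_\ell$ is zero or
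  has lower level. By induction, every nonzero class modulo $\Lambda$
  contains a reduced function.

  Now let $f$ be reduced, with level $e$ and operator $\Delta$. Lift
  each $h_\ell$ to a unit of $\Z_q$ that is $1$ modulo the part of $q$
  prime to $\ell$. If $e'\mid N$ and $e'<e$, then some $\ell$ divides
  $e$ to a higher power than it divides $e'$, and so
  $h_\ell\equiv1\pmod{e'M}$. Hence $\Delta$ annihilates all terms of
  \eqref{eq:blocks} except one:
  \[ \Delta A_Nf=\frac eN\,T_e^{-1}\Delta f_e . \]
  The function $\Delta f_e$ is nonzero and integer-valued, so by
  \eqref{eq:norm} the right side has norm at least $e\varphi(N)/N^2$.
  The operator $\Delta$ has norm at most $\prod_{\ell\mid e}2\le e$.
  This proves the bound for reduced functions, and (i) follows.

  For (ii), put $f^*=1_X-N\cdot1_{X_1}$. Both of its terms have image
  $N/\varphi(N)$, so $A_Nf^*=0$. Since $N$ is odd, we can write
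  $f=f^*+1_{X_1}+2g$ with $g$ integer-valued. Let $g'\equiv g$ modulo
  $\Lambda$ be zero or reduced. Then $1_{X_1}+2g'$ is nonzero and
  reduced, and it has the same image as $f$.
\end{proof}

\subsection*{The Necessary Condition}

We apply the proposition to all coprime factorizations of $q$.

\begin{theorem}\label{thm:nec}
  Let $q$ be exceptional. Then $q=m^2$ with $m$ odd, and for every
  prime $p\mid m$,
  \begin{equation}\label{eq:nec}
    \sum_{\ell\mid m,\ \ell\ge p}\frac1\ell\;\ge\;
    \Big(\frac{\varphi(m)}m\Big)^2\frac1{m_{<p}^2}\,.
  \end{equation}
\end{theorem}

\begin{proof}
  Let $f$ be an Erd\H{o}s function whose series vanishes. Its mean is
  zero, so $q$ is odd. By Theorem~\ref{thm:okada} we have $A_qf=0$.

  First take $N=q$ and $M=1$. The function $(f-f^*)/2$ is
  integer-valued and is annihilated by $A_q$, so it lies in $\Lambda$.
  We have
  \[ L(s,f^*)=(1-q^{1-s})\zeta(s),\qquad
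     L(s,R_\ell g)=(1-\ell^{1-s})L(s,g). \]
  At $s=1$ these equal $\log q$ and an integer multiple of
  $(\log\ell)/q$, respectively. Thus $q\log q$ is a combination of
  logarithms of primes with even integer coefficients. As $q$ is odd,
  it is a square.

  Next take $M>1$. Then $f$ is $\pm1$ on all of $X$. In the equation
  \[ \sum_{t\in\M(M)}\frac1t\sum_{d\in\M(N)}\frac{f(atd)}d=0 \]
  we separate the term $t=1$ and bound the others trivially.
  Proposition~\ref{prop:gap}(ii) gives
  \[ \frac{\varphi(N)}{N^2}\;\le\;\norm{A_N(f|_X)}\;\le\;
     \frac N{\varphi(N)}\Big(\frac M{\varphi(M)}-1\Big). \]
  Consequently
  \[ \sum_{\ell\mid M}\frac1\ell\;\ge\;1-\frac{\varphi(M)}M\;\ge\;
     \frac{\varphi(M)}M\,\frac{\varphi(N)^2}{N^3}\;\ge\;
     \Big(\frac{\varphi(q)}q\Big)^2\frac1N . \]
  The choice $N=m_{<p}^2$ yields \eqref{eq:nec}.
\end{proof}

\section{Counting the Exceptional Periods}\label{sec:count}

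Typically the sum in \eqref{eq:nec} is about $1/p$, and the condition
then says that $p\ll m_{<p}^2$. The next theorem, proved in
Section~\ref{sec:proof}, shows that a bound of this shape is also
sufficient once a fixed factor is supplied. Put
\[ Q:=3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot107 . \]

\begin{theorem}\label{thm:suff}
  Let $k\ge16$, and let $m$ be coprime to $2Q$. If
  $p\le17^{2k}m_{<p}^2$ for every prime $p\mid m$, then $Q^{2k}m^2$ is
  exceptional.
\end{theorem}

The two conditions are close enough to give the same count.

\begin{theorem}[Main Result]\label{thm:main}
  Let $\lambda=0.4191\ldots$ be the constant of
  Theorem~\ref{thm:wei}. There are constants $c,C>0$ such that, for all
  sufficiently large $x$,
  \[ c\,\frac{\sqrt x}{(\log x)^\lambda}\;\le\;E(x)\;\le\;
     C\,\frac{\sqrt x}{(\log x)^\lambda}\,. \]
\end{theorem}

\begin{proof}
  We show that $E(x^2)\asymp F(x)$ for large $x$.

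  For the lower bound, write each $n\in\B_2$ as $n=dm$ with
  $d\in\M(2Q)$ and $\gcd(m,2Q)=1$. The series
  $\sum_{d\in\M(2Q)}(\log4d)^{11}/d$ converges. By
  Lemma~\ref{lem:uniform} there is thus a constant $D$ such that
  $d\le D$ for at least half of the $n\in\B_2$ up to $x$. These $n$
  give at least $B_2(x)/(2D)$ distinct integers $m\le x$, all in
  $\B_{2D^2}$. Fix $k\ge16$ with $17^{2k}\ge2D^2$. Then
  Theorem~\ref{thm:suff} gives $E(Q^{2k}x^2)\gg F(x)$.

  For the upper bound, let $m\le x$ with $m^2$ exceptional. Let $h$ be
  the largest number of distinct prime factors of $m$ in any interval
  $[2^i,2^{i+1})$, $i\ge1$. The sum in \eqref{eq:nec} is at most
  $3h/p$. In particular, the prime factors of $m$ that exceed $h$ have
  reciprocal sum at most $3$, and so $m/\varphi(m)\ll h$. It follows
  from \eqref{eq:nec} that $m\in\B_{C_1h^3}$ for an absolute constant
  $C_1\ge2$.

  The integers $m$ with $h\le12$ therefore number $O(F(x))$. If
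  $h\ge13$, we use that $m$ is divisible by a product $d$ of $h$
  distinct primes from one interval $[2^i,2^{i+1})$. By Chebyshev's
  estimate, these products satisfy $\sum1/d\le(C_2/i)^h/h!$ with an
  absolute constant $C_2$. Lemma~\ref{lem:uniform} bounds the number of
  such $m$ by a constant multiple of
  \[ F(x)\sum_{h\ge13}\sum_{i\ge1}(hi)^{11}\frac{(C_2/i)^h}{h!}
     \;\ll\;F(x)\sum_{h\ge13}\frac{h^{11}C_2^h}{h!}\;\ll\;F(x). \qedhere \]
\end{proof}

In particular, the exceptional periods have density zero even among the
odd squares.

\begin{example}
  Let $q=(105p)^2$ with $p>53000$ prime. Then \eqref{eq:nec} fails at
  $p$, so $q$ is not exceptional. Okada's condition $2\varphi(q)+1>q$
  holds for none of these periods.
\end{example}

\begin{example}
  Let $N=Q^{32}29^{2a}$ with $a\ge0$, and let $p>107$ be prime. By
  Theorems~\ref{thm:nec} and~\ref{thm:suff} there are absolute
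  constants $c',C'>0$ such that $Np^2$ is exceptional for every
  $p\le c'N$ and for no $p>C'N$.
\end{example}

\section{A Proof of Theorem~\ref{thm:suff}}\label{sec:proof}

Let $e\mid q$, and let $\chi$ be the trivial character or the Legendre
symbol modulo an odd prime factor of $e$. Define
$b_{e,\chi}(n)=\chi(ne/q)$ if $n$ has additive order $e$ in $\Z_q$, and
$b_{e,\chi}(n)=0$ otherwise. This function is $\pm1$ on the generators
of the ideal of order $e$. M\"obius inversion gives
\[ q^sL(s,b_{e,\chi})=L(s,\chi)\sum_{d\mid e}\mu(d)\chi(d)(e/d)^s . \]
For trivial $\chi$ we denote the last sum by $J_s(e)$, so that
$J_1=\varphi$. For a Legendre symbol we denote its value at $s=1$ by
$w_\chi(e)$. Both functions are multiplicative in $e$, and
\[ w_\chi(\ell^i)=\ell^{i-1}(\ell-\chi(\ell))\qquad(i\ge1). \]

Call a set of divisors of $q$ \emph{balanced} if each member $e$ can be
given such a character $\chi_e$ and a sign $\varepsilon_e$ so that
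\begin{enumerate}[(a)]
\item $\sum_{\chi_e=1}\varepsilon_eJ_s(e)$ vanishes to order at least
  two at $s=1$;
\item $\sum_{\chi_e=\chi}\varepsilon_ew_\chi(e)=0$ for every Legendre
  symbol $\chi$.
\end{enumerate}
In that case $f=\sum\varepsilon_eb_{e,\chi_e}$ has mean zero and
$L(1,f)=0$. It is $\pm1$ on the residues whose order lies in the set,
and $0$ on the others.

\subsection*{A Starting Period}

\begin{lemma}\label{lem:seed}
  Every positive power of $q_0=(105\cdot107)^2$ is exceptional.
\end{lemma}

\begin{proof}
  We first balance the divisors $>1$ of $q_0$. Put
  $G(s)=\sum_{1<e\mid105}\pm J_s(e)$, with the plus sign for $e=5$ and
  $e=105$ only. Then $G(1)=52-52=0$. For $e\mid105$, multiplicativity
  shows that $105^sJ_s(e)$ is the sum of $J_s(e')$ over the
  $e'\mid105^2$ with $e'/\gcd(e',105)=e$. Give the trivial character to
  the divisors $>1$ of $105^2$ and to the numbers $107e$ with
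  $1<e\mid105$. With suitable signs, the sum in (a) is
  \[ 105^sG(s)+G(s)-(107^s-1)G(s)=(105^s+2-107^s)\,G(s), \]
  and both factors vanish at $s=1$.

  Give the other divisors $>1$ the Legendre symbol $\chi$ modulo $107$.
  Here $\chi(3)=1$ and $\chi(5)=\chi(7)=-1$, so $w=w_\chi$ has the
  values $2,6,6,30,8,56$ at $3,9,5,25,7,49$. The sum of $w(e)$ over
  $e\mid105^2$ is $9\cdot37\cdot65=21645$. Without the terms
  $1<e\mid105$ it is $21457$. Choose the plus sign
  \begin{align*}
    &\text{for $107^2e$ with } e\in\{3,7,75,735,11025\},
      &&\textstyle\sum w(e)=2+8+60+672+10080=10822,\\
    &\text{for $107e$ with } e\in\{25,735,11025\},
      &&\textstyle\sum w(e)=30+672+10080=10782,
  \end{align*}
  and the minus sign otherwise. The sum in (b) is
  \[ 107^2(21644-21645)+107(21564-21457)=0 . \]
  We obtain an Erd\H{o}s function $f_0$ modulo $q_0$ with
  $L(1,f_0)=0$. Then $\sum_{0\le j<k}f_0(n/q_0^j)$ is such a function
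  modulo $q_0^k$.
\end{proof}

From now on $k$ and $m$ are as in Theorem~\ref{thm:suff}, and
\[ N=105^{2k},\qquad M=(11\cdot13\cdot17\cdot19\cdot23)^{2k}m^2,\qquad
   q=107^{2k}NM=q_0^kM . \]
If $f_1$ is the function modulo $q_0^k$ just constructed, then
$f_1(n/M)$ has vanishing series. It is supported on the nonzero
residues whose order divides $q_0^k$. It remains to balance the set of
divisors of $q$ that have a prime factor in common with $M$.

Order the prime factors of $107M$ as $107,11,13,19,23,17$, followed by
those of $m$ in increasing order. Most divisors will receive the
Legendre symbol of their last prime in this order. A congruence modulo
$8$ can obstruct (b), and we remove it by moving some divisors to the
trivial character.

\subsection*{Signed Sums}

A \emph{$(\delta,r)$-progression} is a set of integers
$\{u,u+\delta,\dots,v\}$ with $u\le-r$ and $v\ge r$. We use the
following fact repeatedly.

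\begin{lemma}\label{lem:ap}
  If $\delta\mid\delta'$ and $\delta'\le2r$, then the sum of a
  $(\delta,r)$-progression and a $(\delta',r')$-progression is a
  $(\delta,r+r')$-progression.
\end{lemma}

\begin{proof}
  Consecutive translates of the first progression overlap.
\end{proof}

For an odd residue $\rho$ modulo $8$, let
\[ P(\rho):=\{\,y\in3\Z : y\equiv\rho \pmod 8,\ |y|\le N/2\,\}. \]
This is a $(24,N/4)$-progression.

\begin{lemma}\label{lem:digits}
  Let $\chi$ be the Legendre symbol modulo a prime $p>7$, and let
  $w=w_\chi$. Let $S_0$ be the set of sums $\sum_{d\mid N}\pm w(d)$,
  and let $S_1$ be the set of such sums with the terms $d=7$ and $d=9$
  omitted. Then one of $S_0,S_1$ contains $P(1)\cup P(-1)$, and the
  other contains $P(3)\cup P(-3)$. If
  $(\chi(3),\chi(5),\chi(7))\ne(-1,1,-1)$, then each contains all four
  sets.
\end{lemma}

\begin{proof}
  We have $w(3)\in\{2,4\}$, $w(5)\in\{4,6\}$, and $w(7)\in\{6,8\}$. Put
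  \[ g=\gcd(w(5),w(7)),\qquad W=w(105),\qquad Z=105^{2k-1}/945. \]
  We first show, for $i=0,1$, that
  \begin{equation}\label{eq:class}
    y_0\in S_i,\quad y\equiv y_0\pmod{2g},\quad |y|\le N/2
    \qquad\Longrightarrow\qquad y\in S_i .
  \end{equation}
  The terms $w(d)$ with $105\mid d$ are the numbers $Wt$ with
  $t\mid945Z$. Call such a term \emph{top} if $Z\mid t$, and
  \emph{middle} otherwise. Start with the signs that give $y_0$. Make
  negative all top and middle terms, as well as $w(5^j)$ and $w(7^j)$
  for $2\le j\le2k$. This preserves the class modulo $2g$. Making a set
  of these terms positive again adds twice its sum. We reach $y$ in
  three steps.

  Each $w(5^j)$ generates the group $w(5)\Z/W\Z$, of order at most
  $32$. Adjoining a generator enlarges a set of subset sums unless that
  set is already the whole group. So the subset sums of our
  $2k-1\ge31$ terms cover the group. Likewise those of the $w(7^j)$
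  cover $w(7)\Z/W\Z$. We can thus reach the class of $y$ modulo $2W$.

  Next choose a chain $1=z_0\mid z_1\mid\dots\mid z_n=Z$ with prime
  quotients. The subset sums of $\{1,5\}$, $\{1,3,9\}$, and $\{1,3,5\}$
  cover the residues modulo $3$, $5$, and $7$, respectively. For each
  $j<n$, multiply the set that belongs to the prime $z_{j+1}/z_j$ by
  $z_j$. The resulting numbers divide $945Z$ and are divisible by $z_j$
  but not by $z_{j+1}$. Hence they are all distinct, none is divisible
  by $Z$, and their subset sums cover the residues modulo $Z$. Using
  the middle terms we therefore reach the class of $y$ modulo $2WZ$.

  Finally, the divisors of $945$ are
  \[ 1,3,5,7,9,15,21,27,35,45,63,105,135,189,315,945, \]
  with sum $1920$. The subset sums of the first four cover $[3,13]$,
  and each later divisor is at most the sum of its predecessors minus
  $5$. By induction the subset sums cover $[3,1917]$. So the signed
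  sums of the top terms include every multiple of $2WZ$ of absolute
  value at most $1914WZ$. Both $N$ and $\sum_{d\mid N}w(d)$ are at most
  $\frac{35}{16}w(N)<2068WZ$. The present signed sum $y'$ of all terms
  other than the top ones thus satisfies $|y'|<148WZ$, while
  $|y|<1034WZ$. As $y\equiv y'\pmod{2WZ}$, the top terms can supply
  $y-y'$. This proves \eqref{eq:class}.

  The sets $S_i$ are symmetric and consist of odd numbers, since
  $w(1)$ is the only odd term. If $g=2$, then \eqref{eq:class} gives
  all odd $y$ with $|y|\le N/2$. If $g=6$, then all terms except $w(1)$
  and $w(3)$ are divisible by $3$. We may take $3\mid y_0$, and we
  obtain all odd multiples of $3$ in this range. If $g=4$ and $w(3)=2$,
  a change of the sign of $w(3)$ moves $y_0$ by $4$, and we again
  obtain all odd $y$.

  The remaining case is $(w(3),w(5),w(7))=(4,4,8)$, which is the
  excluded sign pattern. If $y_0\in S_1$, then
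  $y_0+w(7)+w(9)=y_0+20\in S_0$. Modulo $8$, the pairs $\pm y_0$ and
  $\pm(y_0+20)$ are $\pm1$ and $\pm3$ in some order.
\end{proof}

\subsection*{The Trivial Character}

\begin{lemma}\label{lem:trivial}
  There are numbers $c_e\in\{0,\pm1\}$, for $e\mid M$, such that
  $c_1=0$, $\sum_{e\mid M}c_e\varphi(e)=0$, and
  \begin{equation}\label{eq:parity}
    c_{p^{2j-1}}+c_{p^{2j}}\text{ is odd}\quad\Longleftrightarrow\quad
    p\equiv\pm3\pmod8
  \end{equation}
  whenever $p\mid17m$, $j\ge1$, and $p^{2j}\mid M$.
\end{lemma}

\begin{proof}
  Start with $M_0=(11\cdot13\cdot19\cdot23)^{2k}$, and multiply in the
  other prime powers of $M$ in the chosen order. At the stage $M'$ put
  $r=16M'/M_0$. We claim that every even integer in $[-r,r]$ has the
  form $\sum_{e\mid M'}c_e\varphi(e)$, with $c_1=0$ and with
  \eqref{eq:parity} valid for the primes added so far. Allowing
  $c_1=\pm1$ then gives every odd integer in $[-r-1,r+1]$.

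  For $M'=M_0$ the values $10,12,18,22$ of $\varphi$ at the four primes
  suffice, because
  \begin{gather*}
    2=12-10,\qquad 4=22-18,\qquad 6=18-12,\qquad 8=18-10,\\
    14=22+10-18,\qquad 16=18+10-12.
  \end{gather*}
  Let $p^{2a}$ be the next prime power. We have $p-1\le r$, with
  equality for $p=17$ and by the hypothesis of Theorem~\ref{thm:suff}
  for $p\mid m$. A sum over the divisors of $M'p^{2a}$ has the form
  \[ \sum_{i=0}^{2a}\varphi(p^i)\,t_i,\qquad
     t_i=\sum_{e\mid M'}c_{p^ie}\,\varphi(e)\equiv c_{p^i}\pmod2 . \]
  If $i$ is odd and $p\equiv\pm3\pmod8$, let $t_i$ run through the odd
  integers in $[-r-1,r+1]$. Otherwise let it run through the even
  integers in $[-r,r]$, represented as in the claim. This ensures
  \eqref{eq:parity}. Since $2\varphi(p^i)\le2rp^{i-1}$ for $i\ge1$,
  Lemma~\ref{lem:ap} shows inductively that the sums up to index $i$
  form a $(2,rp^i)$-progression of even numbers. The claim follows, and
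  the lemma is the representation of $0$ at the last stage.
\end{proof}

For each $e\mid M$ with $c_e\ne0$, give the divisors $7e$ and $9e$ the
trivial character and the signs $c_e$ and $-c_e$. The sum in (a) is
\[ \big(J_s(7)-J_s(9)\big)\sum_{e\mid M}c_eJ_s(e). \]
Both factors vanish at $s=1$, the first because
$\varphi(7)=\varphi(9)$. So (a) holds. We put $c_e=0$ when
$107\mid e$.

\subsection*{The Quadratic Characters}

For a prime $\ell\mid107M$, let $M_\ell$ be the part of $107^{2k}M$
composed of the primes that precede $\ell$ in our order. Then
\begin{equation}\label{eq:room}
  12(\ell+1)\le NM_\ell/4 .
\end{equation}
This is clear for $\ell\le107$, and for $\ell\mid m$ it follows from
$M_\ell\ge17^{2k}m_{<\ell}^2\ge\ell$.

Fix a prime $p$ with $p^{2a}\,\|\,M$ and $a\ge1$. Let $\chi$ be its
Legendre symbol, and let $w=w_\chi$. The divisors of $q$ whose last
prime is $p$ are the numbers $dep^i$ with $d\mid N$, $e\mid M_p$, and
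$1\le i\le2a$. Give $\chi$ to all of them that have no character yet.
As $p$ varies, every divisor still to be treated receives exactly one
character. After division by $p$, condition (b) for $\chi$ reads
\begin{equation}\label{eq:goal}
  \sum_{i=1}^{2a}p^{i-1}\sum_{e\mid M_p}w(e)\,y_{e,i}=0,\qquad
  y_{e,i}\in S_{|c_{ep^i}|}\,,
\end{equation}
where the $y_{e,i}$ may be chosen independently.

Call an odd residue $\rho_{e,i}$ modulo $8$ \emph{admissible} if
$P(\rho_{e,i})\subseteq S_{|c_{ep^i}|}$. We choose admissible residues
with
\begin{equation}\label{eq:mod8}
  w(e)\,(\rho_{e,2j-1}+p\,\rho_{e,2j})\equiv0\pmod8
  \qquad(e\mid M_p,\ 1\le j\le a).
\end{equation}
If $e>1$, then $w(e)$ is even. Admissible residues exist by
Lemma~\ref{lem:digits} and come in pairs $\pm\rho$, so we can make the
bracket divisible by $4$. Now let $e=1$. For $p=11,13,23$ we have
$\chi(3)=1$, and for $p=19$ we have $\chi(7)=1$, so that every odd
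residue is admissible. For the other primes, multiplication by $p$
interchanges $\{\pm1\}$ and $\{\pm3\}$ exactly when
$p\equiv\pm3\pmod8$. By \eqref{eq:parity}, this happens exactly when
$|c_{p^{2j-1}}|\ne|c_{p^{2j}}|$. Lemma~\ref{lem:digits} therefore
allows us to take $\rho_{1,2j-1}\equiv-p\rho_{1,2j}\pmod 8$.

Let each $y_{e,i}$ run through $P(\rho_{e,i})$. By \eqref{eq:mod8},
all values of the left side of \eqref{eq:goal} are divisible by $24$.
It remains to show that $0$ is among them.

Suppose that $I_0,\dots,I_b$ are $(24,r)$-progressions, that
$\ell\ne p$, and that $12(\ell+1)\le r$. For $i\ge1$ we have
$\varphi(\ell^i)\le w(\ell^i)\le(\ell+1)\ell^{i-1}$. Hence, by
Lemma~\ref{lem:ap} and induction on $b$, the set
$\sum_{i=0}^bw(\ell^i)I_i$ is a $(24,r\ell^b)$-progression. Starting
from $r=N/4$, we apply this to the primes of $M_p$ in order, as
\eqref{eq:room} permits. It follows that each inner sum in
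\eqref{eq:goal} runs through a $(24,NM_p/4)$-progression.

By \eqref{eq:room} for $\ell=p$, Lemma~\ref{lem:ap} also applies to the
outer sum: its first $i$ terms run through a
$(24,p^{i-1}NM_p/4)$-progression. The values of the left side of
\eqref{eq:goal} are thus consecutive multiples of $24$, some negative
and some positive. One of them is $0$, which gives (b) and completes
the proof of Theorem~\ref{thm:suff}.\qed

\medskip

The construction reaches a positive proportion of the exceptional
periods, but it does not decide every individual period, and so it
gives no asymptotic formula. We conjecture that
$E(x)(\log x)^\lambda/\sqrt x$ tends to a limit.

\end{document}
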